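\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[top=3cm, bottom=3cm, left=2.3cm, right=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}_x}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lx}{\mathcal{L}_x}
\newcommand{\m}{\hat{m}}

\begin{document}
\title{Trace Processes and the Extension Technique:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}
\begin{abstract}
Assing \& Herman considered two independent diffusions, one solving a stochastic differential equation and the other given by a Krein string. They identified the pointwise generator of the boundary trace of this pair with the Dirichlet-to-Neumann map of an elliptic PDE. Their proof rests on an It\^o formula for irregular solutions of that PDE. We give a proof of about two pages which needs no such formula: we integrate the PDE twice, average over the first diffusion, and apply Tanaka's formula to a Wiener process. The proof covers all cases of their theorem, and it does not use their condition on the absolutely continuous part of the string.
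\end{abstract}
\noindent
{\large KEY WORDS}\hspace{0.2cm}
trace process, Dirichlet-to-Neumann map, Krein strings, Tanaka's formula

\section{Introduction}
The subject of this note is the main theorem of Assing \& Herman's paper, \cite[Theorem 2.11]{AH2021}. Given a diffusion operator $\Lx$ on $\R^d$ and a Krein string $\m$, it concerns bounded solutions $u$ of
\begin{equation}\label{PDE}
\Lx u\times\m(\dd y)+\partial_y^2u\,=\,0
\quad\mbox{in}\quad\R^d\times(0,y_1).
\end{equation}
It says that the generator of the associated trace process, taken pointwise, sends the Dirichlet data $u(\cdot,0)$ to the Neumann data $\partial_y^+u(\cdot,0)$, with an additional term if $\m$ has an atom at zero.

We do two things. First, we give a much shorter proof. From stochastic analysis it only takes the classical It\^o formula and basic properties of Brownian local time.

Second, we obtain the theorem under fewer hypotheses. In particular, the string may be singular or have gaps, which is excluded in \cite{AH2021}.

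The rest of this section describes earlier work and the idea of the proof. Section 2 contains the statements, Section 3 the proofs, and Section 4 a comparison of hypotheses. An elementary fact about time changes is recorded in the Appendix.

The model case is $\Lx=\Delta_x$ with $\m$ the Lebesgue measure on $[0,\infty)$. Then $u$ is harmonic, the Dirichlet-to-Neumann map is $-(-\Delta_x)^{1/2}$, and the trace process is a Cauchy process. Molchanov \& Ostrovskii, \cite{MO1969}, obtained the other symmetric stable processes as traces, and Caffarelli \& Silvestre, \cite{CS2007}, realised fractional Laplacians as Dirichlet-to-Neumann maps. Using general strings and the Fourier transform, Kwa\'snicki \& Mucha, \cite{KM2018}, reached all complete Bernstein functions of the Laplacian. The lecture notes \cite{K2024} survey this development.

For variable coefficients, Assing \& Herman apply It\^o's formula to $u$ along a pair of diffusions $(X,Y)$ and stop at the inverse local time of $Y$, as Hsu, \cite{H1986}, did for reflecting Brownian motion. Since $\partial_y^2u$ is only a measure, they first have to establish a suitable It\^o formula. This is \cite[Lemma 2.8]{AH2021}, which comes in three versions and accounts for most of their work.

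Two later papers are close to this subject. Hauer \& Lee, \cite{HL2021}, treat generators of strongly continuous contraction semigroups on Banach spaces, by means of a uniqueness theorem, a Poisson formula and the spectral decomposition of hitting times. They assume that the string has infinite length and that the Dirichlet data lies in the domain of the generator, so their result does not contain the theorem considered here. Kwa\'snicki, \cite{K2019}, characterises the traces of shift-invariant diffusions in a half-plane. There the horizontal and vertical components may be dependent, but the coefficients do not vary with $x$.

Our proof starts from the following observation. Although $\Lx u$ is only locally bounded, integrating (\ref{PDE}) twice in $y$ shows that $\int(y-z)^+\Lx u(\cdot,z)\,\m(\dd z)$ is bounded on all of $\R^d$. We may therefore take expectations over $X$ \emph{before} doing any calculus in $y$, and this turns $\Lx$ into a time derivative. The coefficients of the new equation do not depend on time, so that smoothing in time produces an exact solution again. (Smoothing in $y$, as in \cite{AH2021}, does not.) The smoothed solution is a mixture of products $\varphi(s)(y-z)^+$, and Tanaka's formula applies to each of them.

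The individual tools are old. The twice integrated equation is the usual form of a string equation, and smoothing along time is G\aa rding's device from semigroup theory. We work with a Wiener process and an additive functional in place of $Y$, as is done in \cite{KW1982} and \cite{K2019}. Lemma \ref{tanaka} below is a version of the familiar Feynman--Kac martingale argument for string equations, cf.\ \cite[Chapter XI]{RY1999}. Splitting the additive functional into local times, and the last step of stopping at inverse local time and dividing by $t$, are as in \cite{AH2021}.

\section{Results}
We use the setting of \cite{AH2021}, which has four parts.

First, $X$ is a global solution of $\dd X=\sigma(X)\,\dd B+a(X)\,\dd t$ in $\R^d$, where $B$ is a $p$-dimensional Brownian motion and the coefficients $a,\sigma$ are continuous. We write $\E$ for the expectation when $X(0)=x$, and
\[
\Lx\,=\,\sum_{i=1}^d a_i(x)\,\partial_i+\frac12\sum_{i,j=1}^d(\sigma\sigma^{\mathbf T})_{ij}(x)\,\partial_{ij}.
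\]

Second, $\m$ is a non-trivial Krein string. We regard it as a Borel measure on $[0,\infty)$ for which both the length $R=\sup\{y\ge0:\m([0,y])<\infty\}$ and the right endpoint $y_1$ of the support lie in $(0,\infty]$. If $R<\infty$, it is part of the definition that $y_1=R$ and $\m([0,R])=\infty$. Put $m_0=\m(\{0\})$ and, for finite $y_1$, $m_1=\m(\{y_1\})$. Note that $y_1=R$ unless $y_1$ and $\m([0,y_1])$ are both finite, in which case $R=\infty$.

Third, $u$ solves (\ref{PDE}) in the following sense.
\begin{definition}\rm\label{solution}
A \emph{solution} of (\ref{PDE}) is a function $u:\R^d\times(0,y_1)\to\R$ which is $C^2$ in $x$ for each $y$, and such that, for each $x$, the functions $u,\partial_iu,\partial_{ij}u$ are c\`adl\`ag in $y$ and $\partial_y^2u(x,\cdot)=-\Lx u(x,\cdot)\,\m$ as distributions on $(0,y_1)$.
\end{definition}
\begin{assumption}\rm\label{reg}
For each $x$, the functions $u,\partial_iu,\partial_{ij}u$ have limits as $y\downarrow0$ and, if $y_1<\infty$, as $y\uparrow y_1$. Extended by these limits, they are locally bounded on $\R^d\times([0,y_1]\cap\R)$.
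\end{assumption}
We denote the extensions of $u$ and $\Lx u$ by $u_f$ and $\Lx u_f$, where $f=u_f(\cdot,0)$. Thus values at $y_1$ are always left limits. Both extensions are Borel functions, being continuous in $x$ and right-continuous in $y$ in the interior, and pointwise limits on the boundary. We also set $u_f(\cdot,y)=f$ for $y<0$, and $u_f(\cdot,y)=u_f(\cdot,y_1)$ for $y>y_1$.

Fourth, $W$ is a Wiener process which starts at zero and is independent of $X$. Let $H_z$ be its hitting time of $z$, with $H_\infty=\infty$, and let $\ell^z_r=\frac12L^z_r(W)$ be half of its local time. We use the following standard facts, each holding almost surely, see \cite[Chapter VI]{RY1999}.
\begin{itemize}
\item[(L1)] $\ell_r^z$ is continuous in $(r,z)$ and non-decreasing in $r$, and $\dd\ell^z_r$ is carried by $\{r:W_r=z\}$.
\item[(L2)] For fixed $z\ge0$, Tanaka's formula $(W_r-z)^+=\int_0^r\mathbf 1_{\{W>z\}}\,\dd W+\ell^z_r$ holds.
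\item[(L3)] $\ell^0_\infty=\infty$ and, for fixed $z$, $\ell^z_r>0$ for all $r>H_z$.
\end{itemize}
Define
\[
A_r\,=\int\ell^z_r\,\m(\dd z),\qquad
A^{-1}_s\,=\,\inf\{r\ge0:A_r>s\},\qquad
\eta_t\,=\,\inf\{r\ge0:\ell^0_r>t\}.
\]
The diffusion belonging to the string is $Y(s)=W(A_s^{-1})$. Its local time at zero, normalised as in \cite{AH2021,KW1982}, is $L^0_s(Y)=\ell^0(A_s^{-1})$. The \emph{trace process} is
\[
Z(t)\,=\,X(T_t),\quad\mbox{where}\quad T_t\,=\,\inf\{s\ge0:L^0_s(Y)>t\}.
\]
It is killed when $T_t=\infty$, and any function of $Z(t)$ or of $T_t$ is then read as zero. Composing the inverses, see Lemma A.1, gives
\begin{equation}\label{clock}
W_{\eta_t}=0,\qquad
T_t=A_{\eta_t}<\infty\ \mbox{ if }\ \eta_t<H_R,\qquad
T_t=\infty\ \mbox{ if }\ \eta_t>H_R.
\end{equation}
The process $Y$ will not be needed again.

The proof consists of three short lemmas and a passage to the limit. The first lemma writes the PDE and its boundary terms as a single equation.
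\begin{lemma}\label{volterra}
Let $u$ be a solution of (\ref{PDE}) satisfying Assumption \ref{reg}. Then $\partial_y^+u_f(\cdot,0)=\lim_{y\downarrow0}\partial_y^+u(\cdot,y)$ exists pointwise, and so does $\partial_y^-u_f(\cdot,y_1)=\lim_{y\uparrow y_1}\partial_y^+u(\cdot,y)$ if $y_1<R$. Put
\[
g\,=\,\partial_y^+u_f(\cdot,0)+m_0\,\Lx u_f(\cdot,0).
\]
If $y_1=R$, or if $y_1<R$ and $\partial_y^-u_f(\cdot,y_1)=m_1\Lx u_f(\cdot,y_1)$, then
\begin{equation}\label{eq-u}
u_f(x,y)\,=\,f(x)+y^+g(x)-\int(y-z)^+\,\Lx u_f(x,z)\,\m(\dd z),\qquad x\in\R^d,\ y<R.
\end{equation}
\end{lemma}

The second lemma removes $X$. Fix the starting point $x$, a number $\varepsilon>0$, and a smooth probability density $\varrho$ on $\R$ with compact support in $(0,\varepsilon)$. For a bounded Borel function $h$ on $\R^d$, let
\[
\overline h(s)\,=\int_0^\infty\varrho(r-s)\,\E[h(X(r))]\,\dd r,\qquad s\ge0.
\]
This function is smooth, and its $k$-th derivative is bounded by $\|\varrho^{(k)}\|_{L^1}\sup|h|$. Derivatives in $s$ are denoted by dots.
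\begin{lemma}\label{average}
In the situation of (\ref{eq-u}), let $u$ be bounded and $g\in C_b(\R^d)$. Then $F=\overline f$, $G=\overline g$ and $v(\cdot,y)=\overline{u_f(\cdot,y)}$ satisfy
\begin{equation}\label{eq-v}
v(s,y)\,=\,F(s)+y^+G(s)-\int(y-z)^+\,\dot v(s,z)\,\m(\dd z),\qquad s\ge0,\ y<R.
\end{equation}
\end{lemma}

The functions $F,G,v$ are deterministic, so the third lemma is a statement about $W$ alone.
\begin{lemma}\label{tanaka}
Let $F,G,v$ be as in Lemma \ref{average}, let $0<b<R$, and let $\tau\le H_b$ be a bounded stopping time of $W$. Then
\begin{equation}\label{stopped}
\E[\,v(A_\tau,W_\tau)\,]\,=\,F(0)+\E\int_0^\tau G(A_r)\,\dd\ell^0_r.
\end{equation}
\end{lemma}

We can now state the theorem. Its cases are labelled as in \cite{AH2021}.
\begin{theorem}\label{main}
Let $\m$ be a non-trivial Krein string, and let $u$ be a bounded solution of (\ref{PDE}) satisfying Assumption \ref{reg}, with $g\in C_b(\R^d)$. Suppose that one of the following holds:
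\begin{itemize}
\item[(a)] $y_1=\infty$;
\item[(b1)] $y_1<\infty$, $\m([0,y_1])=\infty$, $\int_{[0,y_1)}(y_1-z)\,\m(\dd z)<\infty$, and $u_f(\cdot,y_1)\equiv0$;
\item[(b2)] $y_1<\infty$, $\int_{[0,y_1)}(y_1-z)\,\m(\dd z)=\infty$, and $\sup_{x}|u(x,y)|\to0$ as $y\uparrow y_1$;
\item[(c)] $y_1<\infty$, $\m([0,y_1])<\infty$, and $\partial_y^-u_f(\cdot,y_1)\equiv m_1\Lx u_f(\cdot,y_1)$.
\end{itemize}
Then, for every $x\in\R^d$,
\begin{equation}\label{dynkin}
\E[f(Z(t))]-f(x)\,=\int_0^t\E[g(Z(s))]\,\dd s,\qquad t>0,
\end{equation}
and
\begin{equation}\label{generator}
\lim_{t\downarrow0}\,\frac1t\,\E[\,f(Z(t))-f(x)\,]\,=\,\partial_y^+u_f(x,0)+m_0\,\Lx u_f(x,0).
\end{equation}
\end{theorem}
\begin{remark}\rm
The process $T$ is a possibly killed subordinator whose Laplace exponent $\psi$ is a complete Bernstein function, see \cite{Kn1981,KW1982}. Under the semigroup hypotheses of \cite[Corollary 2.12]{AH2021}, the left-hand side of (\ref{generator}) is $-\psi(-\Lx)f(x)$. This explains the interest of the theorem, but neither fact is used below.
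\end{remark}

\section{Proofs}
\begin{proof}[Proof of \textbf{Lemma \ref{volterra}}]
Fix $x$, and let $w(y)$ denote the integral in (\ref{eq-u}). Since $\Lx u_f(x,\cdot)$ is locally bounded, $w$ is finite and continuous on $(-\infty,R)$, with right derivative $\int_{[0,y]}\Lx u_f(x,z)\,\m(\dd z)$. By Definition \ref{solution}, the second distributional derivative of $u(x,\cdot)+w$ vanishes on $(0,y_1)$. Being right-continuous, this function is therefore affine there, and it tends to $f(x)$ at zero. So, for some constant $c$ and all $y\in(0,y_1)$,
\[
u(x,y)\,=\,f(x)+cy-w(y),\qquad
\partial_y^+u(x,y)\,=\,c-\int_{[0,y]}\Lx u_f(x,z)\,\m(\dd z).
\]
The second formula shows that the limits in the lemma exist, and that $c=g(x)$. This proves (\ref{eq-u}) for $0<y<y_1$. For $y\le0$, both sides equal $f(x)$.

If $y_1<R$, then the right-hand side of (\ref{eq-u}) is continuous at $y_1$, and on $[y_1,\infty)$ it is affine with slope
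\[
g(x)-\int_{[0,y_1]}\Lx u_f(x,z)\,\m(\dd z)\,=\,\partial_y^-u_f(x,y_1)-m_1\Lx u_f(x,y_1)\,=\,0.
\]
Hence it equals $u_f(x,y_1)$ on $[y_1,\infty)$, as does the left-hand side.
\end{proof}

\begin{proof}[Proof of \textbf{Lemma \ref{average}}]
For $N>\|x\|$, let $\kappa_N=\inf\{r\ge0:\|X(r)\|\ge N\}$. If $0<z<y_1$, then It\^o's formula for the $C^2$-function $u(\cdot,z)$ gives
\begin{equation}\label{itoX}
\E[\,u_f(X(s\wedge\kappa_N),z)\,]\,=\,u_f(x,z)+\E\int_0^{s\wedge\kappa_N}\Lx u_f(X(r),z)\,\dd r.
\end{equation}
By Assumption \ref{reg} and bounded convergence, this extends to $z=0$, and to $z=y_1$ if $y_1<\infty$.

Fix $y<R$. The measure $(y-z)^+\m(\dd z)$ is finite and has compact support, so both
\[
U\,=\int(y-z)^+\,u_f(\cdot,z)\,\m(\dd z)\qquad\mbox{and}\qquad h\,=\,f+y^+g-u_f(\cdot,y)
\]
are bounded on $\R^d$. Integrate (\ref{itoX}) against this measure. Fubini's theorem applies by Assumption \ref{reg}, and (\ref{eq-u}) turns the result into
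\[
\E[\,U(X(s\wedge\kappa_N))\,]\,=\,U(x)+\E\int_0^{s\wedge\kappa_N}h(X(r))\,\dd r.
\]
Only bounded functions are left, and $\kappa_N\uparrow\infty$. Thus $\E[U(X(s))]=U(x)+\int_0^s\E[h(X(r))]\,\dd r$, and consequently $\overline h$ is the derivative of $\overline U$. This is (\ref{eq-v}), because
\[
\overline h(s)\,=\,F(s)+y^+G(s)-v(s,y),\qquad
\overline U(s)\,=\int(y-z)^+\,v(s,z)\,\m(\dd z),
\]
and the boundedness of $\dot v$ allows differentiation under the integral.
\end{proof}

\begin{proof}[Proof of \textbf{Lemma \ref{tanaka}}]
Up to time $\tau$ we have $W\le b$, so only levels $z\in[0,b]$ contribute to $A$, and $\m([0,b])<\infty$. In particular, $A$ is continuous and non-decreasing on $[0,\tau]$. By (L2),
\begin{equation}\label{moments}
\E[\ell^z_\tau]\,=\,\E[(W_\tau-z)^+]\,\le\,b-z,\qquad\mbox{and so}\qquad
\E[A_\tau]\,\le\int_{[0,b]}(b-z)\,\m(\dd z)\,<\,\infty.
\end{equation}
All integrands below are bounded, so (\ref{moments}) justifies every use of Fubini's theorem.

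Let $\varphi\in C^1([0,\infty))$ be bounded with bounded derivative, and let $z\in[0,b]$. The product rule and (L2) give
\begin{equation}\label{product}
\E[\,\varphi(A_\tau)(W_\tau-z)^+]\,=\,\E\int_0^\tau\dot\varphi(A_r)(W_r-z)^+\,\dd A_r+\E\int_0^\tau\varphi(A_r)\,\dd\ell^z_r,
\end{equation}
since the stochastic integral $\int_0^\tau\varphi(A)\mathbf 1_{\{W>z\}}\,\dd W$ has mean zero.

Now put $(s,y)=(A_\tau,W_\tau)$ in (\ref{eq-v}), and take the expectation of the three terms on the right. For the first, use $F(A_\tau)=F(0)+\int_0^\tau\dot F(A_r)\,\dd A_r$. For the second, use (\ref{product}) with $\varphi=G$ and $z=0$. For the third, use (\ref{product}) with $\varphi=\dot v(\cdot,z)$ and integrate against $\m(\dd z)$. The integrands of the three $\dd A_r$-integrals add up to
\[
\dot F(A_r)+W_r^+\,\dot G(A_r)-\int(W_r-z)^+\,\ddot v(A_r,z)\,\m(\dd z)\,=\,\dot v(A_r,W_r),
\]
by (\ref{eq-v}) differentiated in $s$. Therefore
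\begin{align*}
\E[\,v(A_\tau,W_\tau)\,]\,=\,{}&F(0)+\E\int_0^\tau G(A_r)\,\dd\ell^0_r\\
&+\E\int_0^\tau\dot v(A_r,W_r)\,\dd A_r-\int_{[0,b]}\E\Big[\int_0^\tau\dot v(A_r,z)\,\dd\ell^z_r\Big]\,\m(\dd z).
\end{align*}
The last two terms cancel, because $\dd A_r=\int_{[0,b]}\dd\ell^z_r\,\m(\dd z)$ on $[0,\tau]$, and $\dd\ell^z_r$ is carried by $\{W_r=z\}$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{main}}]
We have $y_1=R=\infty$ in case (a), $y_1=R<\infty$ in cases (b1) and (b2), and $y_1<R=\infty$ in case (c). So the three lemmas apply in every case. Fix $t>0$, choose $b_n\in(0,R)$ increasing to $R$, and let
\[
\tau_n\,=\,\eta_t\wedge H_{b_n}\wedge n,
\]
which increases to $\eta_t\wedge H_R$. We claim that, as $n\to\infty$, equation (\ref{stopped}) for $\tau=\tau_n$ becomes
\begin{equation}\label{smoothed}
\E[F(T_t)]\,=\,F(0)+\int_0^t\E[G(T_s)]\,\dd s.
\end{equation}

On the right-hand side, the substitution $r=\eta_s$ and (\ref{clock}) give
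\[
\int_0^{\tau_n}G(A_r)\,\dd\ell^0_r\,=\int_0^t\mathbf 1_{\{\eta_s<\tau_n\}}\,G(T_s)\,\dd s\;\longrightarrow\int_0^tG(T_s)\,\dd s,
\]
and these integrals are bounded by $t\sup|g|$.

On the left-hand side, $v$ is bounded, so it is enough to show that $v(A_{\tau_n},W_{\tau_n})\to F(T_t)$ almost surely. On $\{\eta_t<H_R\}$ we have $\tau_n=\eta_t$ for large $n$, and then $v(A_{\tau_n},W_{\tau_n})=v(T_t,0)=F(T_t)$. This settles (a) and (c), where $H_R=\infty$.

On the complementary event $\{\eta_t>H_R\}$ we have $F(T_t)=0$, and $W_{\tau_n}=b_n$ for large $n$. So we need $v(A_{\tau_n},b_n)\to0$. In case (b2) this follows from $|v(s,b_n)|\le\sup|u(\cdot,b_n)|$. In case (b1), the increasing sequence $A_{\tau_n}$ is almost surely bounded, because $\E[A_{\tau_n}]\le\int_{[0,R)}(R-z)\,\m(\dd z)<\infty$ by (\ref{moments}). Moreover, for every constant $K>0$,
\[
\sup_{s\le K}|v(s,b_n)|\,\le\,\sup\varrho\,\int_0^{K+\varepsilon}\E|u(X(r),b_n)|\,\dd r\;\longrightarrow\;0
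\]
by bounded convergence. This proves (\ref{smoothed}).

It remains to let $\varepsilon\downarrow0$. By Assumption \ref{reg}, the functions $u(\cdot,y)$ are Lipschitz on each ball, uniformly for small $y$, so their limit $f$ is continuous. Hence $s\mapsto\E[f(X(s))]$ and $s\mapsto\E[g(X(s))]$ are continuous, and $F$ and $G$ converge to them, pointwise and boundedly. Since $T$ is independent of $X$, the limit of (\ref{smoothed}) is (\ref{dynkin}).

Finally, as $s\downarrow0$, we have $\eta_s\to0$ by (L3), and so $T_s=A_{\eta_s}\to0$, almost surely. Thus $\E[g(Z(s))]\to g(x)$, and dividing (\ref{dynkin}) by $t$ gives (\ref{generator}).
\end{proof}

\section{Discussion of the Conditions}
Every hypothesis of Theorem \ref{main} is also made in \cite[Theorem 2.11]{AH2021}, whose conclusion is (\ref{generator}). Definition \ref{solution} and Assumption \ref{reg} are their Definition 2.1 and Assumption 2.4, and our values at $y_1$ are their values at `$y_1-$'. They ask for $Y$, rather than $W$, to be independent of $X$. This makes no difference, because we only used the independence of $T$ and $X$, and in their setting $T$ is a functional of $Y$.

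Three of their hypotheses were not used. Two are minor: the joint continuity of $u_f$ at $y_1$ in case (b1), and the continuity of $\partial_y^-u_f(\cdot,y_1)$ in case (c). The third is their condition (S4), that the absolutely continuous part of $\m$ has an almost everywhere positive density on $(0,y_1)$. They need it to obtain a stochastic differential equation for $Y$, whereas our calculus in the vertical direction only involves $W$.

As an example without (S4), take $\m=\mu\,\delta_c$ with $\mu,c>0$, which falls under case (c). Then $u=f+yg$, and the condition at $y_1=c$ reads $g=\mu\Lx(f+cg)$. For $\Lx=\Delta_x$ and $f(x)=\cos(\xi\cdot x)$, it is satisfied by
\[
g\,=\,-\psi(\|\xi\|^2)\,f,\qquad\psi(\lambda)\,=\,\frac{\mu\lambda}{1+c\mu\lambda}\,.
\]
Equation (\ref{dynkin}) then gives $\E[f(Z(t))]=e^{-t\psi(\|\xi\|^2)}f(x)$.

The proof also shows how little the four cases differ. The condition in (c) says exactly that continuing $u$ constantly beyond $y_1$ preserves (\ref{eq-u}), after which (c) and (a) are the same case. Cases (b1) and (b2) are two ways of making $v$ small when $W$ approaches $R$. This is why no local time of $Y$ at $y_1$, no classification of the boundary behaviour of $Y$, and no bounds on $\partial_y^+u$ in the interior were needed. Nor did we have to pass to the limit in any stochastic integral.

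\section*{Appendix}
For completeness, we check the standard description of inverse local time used above.

\medskip\noindent
{\bf Lemma A.1.} {\it Almost surely, $A$ is finite and continuous on $[0,H_R)$, and, for all $t\ge0$, the time $\eta_t$ is finite, differs from $H_R$, and satisfies (\ref{clock}).}
\begin{proof}
Up to any time $r<H_R$, the path $W$ stays below some $b<R$. As $\m([0,b])<\infty$, (L1) shows that $A$ is finite and continuous on $[0,H_R)$. If $r>H_R$, then $\ell^z_r$ is bounded away from zero for $z$ near $R$, by (L1) and (L3). Every neighbourhood of $R$ has infinite mass, so $A_r=\infty$.

By (L3), $\eta_t$ is finite. It lies in the support of $\dd\ell^0$, so $W_{\eta_t}=0$ and $\eta_t\ne H_R$. Since $\ell^0_r>t$ if and only if $r>\eta_t$, we have $T_t=\inf\{s:A_s^{-1}>\eta_t\}$. If $s<A_{\eta_t}$, then $A_s^{-1}\le\eta_t$. If $s>A_{\eta_t}$, then $\eta_t<H_R$, and the continuity of $A$ at $\eta_t$ gives $A_s^{-1}>\eta_t$. Hence $T_t=A_{\eta_t}$, whether this is finite or not.
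\end{proof}

\end{document}
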